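\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\W}{\mathcal W^1}
\newcommand{\I}{\mathcal I}
\newcommand{\tp}{\tilde\pi}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tq}{\tilde q}
\newcommand{\tv}{\tilde v}
\newcommand{\Hs}{\mathbf H}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Total Variation Mixing of Unadjusted Hamiltonian Monte Carlo\\ without Third Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the total variation mixing time of unadjusted Hamiltonian Monte Carlo (uHMC) for potentials on $\R^d$ whose Hessian is merely bounded, with norm at most $L$. We show that $k$ transition steps of duration $T$ convert $L^1$-Wasserstein distance into total variation distance with the dimension-free constant $1/T$, up to a remainder $24\sqrt d\,(\frac23LT^2)^k$. Earlier bounds of this type require a Lipschitz Hessian, and lose a factor $\sqrt d$ when it is measured in operator norm. Strongly logconcave examples show that a remainder of this form is necessary. We also bound the distance to the target. If the chain converges in Wasserstein distance with dimension-free constants, then uHMC followed by logarithmically many steps of halving duration is $\varepsilon$-accurate in total variation after $O(d^{1/4}\varepsilon^{-1/2}\log^{3/2}(d/\varepsilon))$ gradient evaluations, again without third derivatives.
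\end{abstract}

\section{Introduction}

The cost of a Markov chain Monte Carlo method is governed by its mixing time, the number of steps after which the law of the chain is close to equilibrium in total variation (TV). On continuous state spaces it is often easier to prove convergence in a Wasserstein distance. One then needs a regularization estimate to pass to TV, and this estimate can require much more of the model than the convergence itself.

Hamiltonian Monte Carlo \cite{DKPR} is an example. Its unadjusted version (uHMC) approximately samples from $\mu\propto e^{-U}$ on $\R^d$. In each transition it draws a Gaussian velocity and runs the velocity Verlet integrator with step size $h$ for a duration $T$. We write $\tp$ for the transition kernel and $\tm$ for its invariant measure. For large classes of non-convex models, couplings give geometric convergence in the $L^1$-Wasserstein distance,
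\[
\W(\nu\tp^m,\tm)\le M_1e^{-cm}\,\W(\nu,\tm),
\]
and the only smoothness they need is a bound $L$ on the Hessian of $U$ \cite{BEZ,BS}.

The known TV bounds need more. The main theorem of Bou-Rabee and Eberle \cite[Theorem 5]{BE} states that
\begin{equation}\label{eq:BE}
\TV(\nu\tp^{m+1},\tm)\le \tfrac32\big(T^{-2}+27\,d\,L_H^2T^4\big)^{1/2}M_1e^{-cm}\,\W(\nu,\tm),
\end{equation}
where $L_H$ bounds the third derivative of $U$ in operator norm. With a bounded fourth derivative they also obtain $\TV(\mu,\tm)=O(h^2d^{3/2})$, and hence a cost of order $d^{3/4}\varepsilon^{-1/2}$ up to logarithms. Bou-Rabee, Mitra and Wibisono \cite{BMW} extend their one-shot coupling to Kullback--Leibler and R\'enyi divergences, and still use higher derivatives. The same is true of the regularization result of Monmarch\'e for exact HMC \cite[Theorem 2]{Mo} and of the entropy bounds in \cite{CDMS}.

This paper provides (i) a version of \eqref{eq:BE} with no third derivative and a dimension-free prefactor, (ii) a lower bound showing that its form is optimal, and (iii) improved bounds on the distance to $\mu$.

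The difficulty is that the transition density contains the Jacobian determinant of the Verlet flow, which can be as irregular as the Hessian. In high dimension, the laws after one step from two arbitrarily close points can be almost singular, so no one-step argument can work. We show instead that each further step reduces this irregularity by a factor of order $LT^2$. The proof uses two estimates, one for gradients of observables and one for the Fisher information of densities. Neither applies to a point mass tested against an indicator function. We reach that case by interpolating between them along the heat flow. The first estimate has the form of the asymptotic strong Feller property of Hairer and Mattingly \cite{HM}, and it uses the same velocity shift as the coupling in \cite{BEZ}. The second uses a mixed position--velocity derivative, as in \cite{Vi,Mo}.

Our accuracy bounds are closest to the following works. Chen, Chewi, Lu and Zhang \cite{CCLZ} use cancellations at stationarity, measured in a negative Sobolev norm, to obtain the cost $d^{1/4}\varepsilon^{-1/2}$ without third derivatives. Their result concerns a midpoint scheme for kinetic Langevin dynamics, strongly convex $U$, and the $L^2$-Wasserstein distance. Lemma~\ref{lem:defect} below is a Verlet counterpart of this cancellation. If the Hessian is Lipschitz in Frobenius norm, the order $d^{1/4}$ is known in TV for Metropolis-adjusted methods \cite{CG,Ob} and for a modified unadjusted scheme with partial refreshment \cite{ZAC}. Samplers of a different kind can use fewer gradient evaluations \cite{OAI}; our optimality statements refer to uHMC only.

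\medskip
The results are as follows. Let $LT^2\le1/2$ and $\theta=LT^2/(2-LT^2)$. Theorem~\ref{thm:main} shows that for all $m\ge0$ and $k\ge1$,
\begin{equation}\label{eq:conv}
\TV(\nu\tp^{m+k},\tm)\le T^{-1}M_1e^{-cm}\,\W(\nu,\tm)+24\sqrt d\,\theta^k .
\end{equation}
Thus regularization costs $O(\log(d/\varepsilon))$ extra steps, however small the rate $c$ is. By Theorem~\ref{thm:lower}, the last term cannot be made smaller than $\frac18\min\{1,\sqrt d\,(LT^2/70)^k\}$, even if the first term is multiplied by an arbitrary function of $d$ and $k$.

Theorem~\ref{thm:bias} gives $\W(\mu,\tm)=O(h^2\sqrt d)$ with a bounded Hessian only. Up to a factor $\log(1/h)$, it also bounds $\TV(\mu,\tm)$ by $O(h\sqrt d)$ in general, by $O(h^2d)$ if $L_H$ is bounded, and by $O(h^2\sqrt d)$ if the Hessian is Lipschitz in Frobenius norm. Theorem~\ref{thm:target} reaches the order $h^2\sqrt d\log(1/h)$ in general, by ending the run with a few uHMC steps of halving duration. Gaussian targets show that this order is optimal up to the logarithm.

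One question remains open. We do not prove that $\tm$ itself, without the final short steps, has TV bias of order $h^2\sqrt d$ when only the Hessian is bounded.

\section{Main Results}

\subsection{Notation}

Let $C_b^1$ be the space of bounded functions with bounded continuous gradient. For probability measures $\nu,\eta$ on $\R^d$ we write $\nu f=\int f\,d\nu$ and use the dual formulas
\[
\TV(\nu,\eta)=\sup_{f\in C_b^1,\ 0\le f\le1}|\nu f-\eta f|,\qquad
\W(\nu,\eta)=\sup_{f\in C_b^1,\ \|\nabla f\|_\infty\le1}|\nu f-\eta f| .
\]
Absolutely continuous measures are identified with their densities. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letter $C$ denotes universal constants.

Throughout, $\xi\sim\mathcal N(0,I_d)$, its density is $\varphi$, and $P_sf(x)=E f(x+\sqrt s\,\xi)$. For a unit vector $e$ and a random variable $0\le F\le1$ we have $E[(e\cdot\xi)F]\le E(e\cdot\xi)^+=(2\pi)^{-1/2}$. Hence
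\begin{equation}\label{eq:gauss}
|E[\xi F]|\le(2\pi)^{-1/2},\qquad\text{and}\qquad \|\nabla P_sf\|_\infty\le(2\pi s)^{-1/2}\quad\text{if } 0\le f\le 1.
\end{equation}

\subsection{Brief Description of Unadjusted Hamiltonian Monte Carlo}

Let $U\in C^2(\R^d)$ with $\int e^{-U}<\infty$. Let $\mu\propto e^{-U}$ be the target and $\Hs=D^2U$ the Hessian. One velocity Verlet step of size $h$ is the map
\[
\Psi_h(x,v)=\big(y,\ p-\tfrac h2\nabla U(y)\big),\qquad p=v-\tfrac h2\nabla U(x),\quad y=x+hp .
\]
It is a symplectic $C^1$ diffeomorphism, so it preserves Lebesgue measure. It satisfies $\Psi_h^{-1}=S\circ\Psi_h\circ S$ with $S(x,v)=(x,-v)$. We write $(\tq_{jh},\tv_{jh})(x,v)=\Psi_h^j(x,v)$.

\begin{defn}[uHMC kernel]
For $T=Nh$ with $N\in\mathbb N$, the uHMC kernel of duration $T$ is $\tp f(x)=Ef(\tq_T(x,\xi))$.
\end{defn}

\subsection{Assumptions}

\begin{assumption}
There are constants $L,c>0$ and $M_1\ge1$ such that:
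\begin{itemize}
\item[(S)] $\|\Hs(x)\|\le L$ for all $x$.
\item[(W)] $\tp$ has an invariant probability measure $\tm$, and $\W(\nu\tp^m,\tm)\le M_1e^{-cm}\,\W(\nu,\tm)$ for all $\nu$ and all $m\ge0$.
\end{itemize}
\end{assumption}

These are (A2) and (A5) of \cite{BE}; the other four assumptions made there are not needed. Condition (S) is in force throughout, while (W) is used only where stated. We also assume throughout that
\begin{equation}\label{eq:T}
LT^2\le\frac12,\qquad\text{and we set}\qquad \theta=\frac{LT^2}{2-LT^2}\le\frac23LT^2\le\frac13 .
\end{equation}
This is weaker than the restriction $L(T^2+Th)\le1/6$ in \cite{BE}.

\subsection{TV bounds for uHMC}

\begin{thm}\label{thm:main}
For all $k\ge1$ and all probability measures $\nu,\eta$ on $\R^d$,
\begin{equation}\label{eq:reg}
\TV(\nu\tp^k,\eta\tp^k)\le T^{-1}\,\W(\nu,\eta)+24\sqrt d\,\theta^k .
\end{equation}
In particular, under (W), the bound \eqref{eq:conv} holds for all $m\ge0$ and $k\ge1$.
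\end{thm}

\begin{proof}
Let $f\in C_b^1$ with $0\le f\le1$, and let $s=\theta^{2k}T^2$. By \eqref{eq:gauss} and $k$ applications of \eqref{eq:gradsup} in Lemma~\ref{lem:grad} below,
\[
\|\nabla\tp^kP_sf\|_\infty\le\frac{\theta^k}{\sqrt{2\pi s}}+\frac1{\sqrt{2\pi}\,(1-\theta)T}\le\frac{5}{2\sqrt{2\pi}\,T}\le\frac1T .
\]
By Lemma~\ref{lem:smooth}, $\|\tp^kf-\tp^kP_sf\|_\infty\le12\sqrt d\,\theta^k$. These two bounds give \eqref{eq:reg}. For \eqref{eq:conv}, apply \eqref{eq:reg} to $\nu\tp^m$ and $\tm$.
\end{proof}

Let $t_{\rm mix}(\varepsilon,\nu)=\inf\{m\ge0:\TV(\nu\tp^m,\tm)\le\varepsilon\}$. Making each term of \eqref{eq:conv} at most $\varepsilon/2$ gives the following.

\begin{cor}[Mixing time]\label{cor:mix}
Under (W), for all $\varepsilon\in(0,1)$ and all $\nu$,
\[
t_{\rm mix}(\varepsilon,\nu)\le2+\frac1c\log^+\Big(\frac{2M_1\W(\nu,\tm)}{T\varepsilon}\Big)+\frac{\log(48\sqrt d/\varepsilon)}{\log(1/\theta)} .
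\]
\end{cor}

\begin{rem}
(a) TV is lower semicontinuous under weak convergence. Letting $h\to0$, or mollifying $U$, therefore extends \eqref{eq:reg} to exact HMC and to every $U$ with $L$-Lipschitz gradient.

(b) Under the hypotheses of \eqref{eq:BE}, Lemma 16 of \cite{BE} says that $\tp f$ has Lipschitz constant at most $K_0=\frac32(T^{-2}+27dL_H^2T^4)^{1/2}$ whenever $0\le f\le1$. Then \eqref{eq:gradsup} gives a bound with no remainder:
$\TV(\nu\tp^{k+1},\eta\tp^{k+1})\le\big(\frac3{5T}+\theta^kK_0\big)\W(\nu,\eta)$.
\end{rem}

Without control of the third derivative, the remainder is unavoidable.

\begin{thm}\label{thm:lower}
Let $d,k\ge1$, let $L,w>0$, and let $T=2h$ satisfy \eqref{eq:T}. There is a smooth $U$ with $\frac L4I_d\preceq\Hs\preceq LI_d$, for which (W) holds with $M_1=1$ and $c=LT^2/16$, and there is an initial law $\nu$ such that
\[
\W(\nu,\tm)\le w\qquad\text{and}\qquad\TV(\nu\tp^k,\tm)\ge\tfrac18\min\big\{1,\sqrt d\,(LT^2/70)^k\big\}.
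\]
\end{thm}

The proof is in Section~\ref{sec:lower}. Since $w$ is arbitrary, the remainder in \eqref{eq:conv} is optimal among bounds that are uniform in $h$, up to the two numerical constants in it.

We turn to the distance from the target. Put
\[
M=\frac{M_1}{1-e^{-c}},\qquad L_F=\sup_{x\ne y}\frac{\|\Hs(x)-\Hs(y)\|_F}{|x-y|}\in[0,\infty],\qquad\Lambda=\min\Big\{N,\ 1+\frac{TL_F}L\Big\}.
\]
The value $L_F=\infty$ is allowed, and $L_F\le\sqrt d\,L_H$ always holds.

\begin{thm}\label{thm:bias}
Under (W),
\begin{align}
\W(\mu,\tm)&\le C\,Lh^2\sqrt d\;MT,\label{eq:Wbias}\\
\TV(\mu,\tm)&\le C\,Lh^2\sqrt d\,\Big(M+\Lambda\log\frac1{Lh^2}\Big).\label{eq:TVbias}
\end{align}
\end{thm}

\begin{proof}
Let $f\in C_b^1$ with $\|\nabla f\|_\infty\le1$. We first show that
\begin{equation}\label{eq:lip}
\|\nabla\tp^mf\|_\infty\le M_1e^{-cm}.
\end{equation}
By \eqref{eq:ap2} below, $v\mapsto\tq_T(x,v)$ is a diffeomorphism of $\R^d$, so $\tm$ has full support. Fix $x,y$ and let $B$ be the ball of radius $r$ about $y$. Let $\nu$ be obtained from $\tm$ by moving all the mass in $B$ to $x$. Then $\W(\nu,\tm)\le\tm(B)(|x-y|+r)$, and (W) gives
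\[
\Big|\int_B\big(\tp^mf(x)-\tp^mf\big)\,d\tm\Big|\le M_1e^{-cm}\,\tm(B)\,(|x-y|+r).
\]
Dividing by $\tm(B)$ and letting $r\to0$ proves \eqref{eq:lip}.

By \eqref{eq:lip} and dominated convergence, $\mu\tp^mf\to\tm f$. Hence $\tm f-\mu f=\sum_{m\ge0}(\mu\tp-\mu)(\tp^mf)$, and \eqref{eq:Wbias} follows from \eqref{eq:lip} and Lemma~\ref{lem:defect}. Next, by the triangle inequality and \eqref{eq:reg},
\[
\TV(\mu,\tm)\le k\,\TV(\mu,\mu\tp)+T^{-1}\W(\mu,\tm)+24\sqrt d\,\theta^k .
\]
Take $k=\lceil\log(1/(Lh^2))\rceil$, so that $\theta^k\le Lh^2$. Lemma~\ref{lem:defect} and \eqref{eq:Wbias} then give \eqref{eq:TVbias}.
\end{proof}

The factor $\Lambda$ disappears if the last few trajectories are shortened. Let $J=\lfloor\log_2N\rfloor$. Let $\tp_i$ be the uHMC kernel with the same step size $h$ and duration $T_i=2^ih$, and set
\[
\hat\pi=\tp_J\,\tp_{J-1}\cdots\tp_0 .
\]
One application of $\hat\pi$ takes fewer than $2N$ Verlet steps.

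\begin{thm}\label{thm:target}
Under (W), for all $m\ge0$ and all $\nu$,
\[
\TV(\nu\tp^m\hat\pi,\mu)\le3\,T^{-1}M_1e^{-cm}\,\W(\nu,\tm)+C\,Lh^2\sqrt d\,(M+\log N).
\]
\end{thm}

\begin{proof}
Let $f_0\in C_b^1$ with $0\le f_0\le1$, and put $f_{i+1}=\tp_if_i$, so that $f_{J+1}=\hat\pi f_0$. Let $a_i=T_i\|\nabla f_{i+1}\|_\infty$. Since $f_1(x)=(P_{h^2}f_0)(x-\frac{h^2}2\nabla U(x))$, the bound \eqref{eq:gauss} gives $a_0\le1/2$. Every $T_i$ satisfies \eqref{eq:T}, so \eqref{eq:gradsup} gives $a_i\le\frac23a_{i-1}+\frac25$. Thus $a_i\le6/5$ for all $i$. As $T_J>T/2$, we get $\|\nabla\hat\pi f_0\|_\infty\le3/T$.

The TV bound of Lemma~\ref{lem:defect} with $N=1$ gives $|\mu f_1-\mu f_0|\le CLh^2\sqrt d$. For $i\ge1$, its Wasserstein bound gives $|\mu f_{i+1}-\mu f_i|\le CLh^2\sqrt d\cdot2a_{i-1}$. Summing over $i$, we obtain for every $\eta$
\[
\TV(\eta\hat\pi,\mu)\le3\,T^{-1}\W(\eta,\mu)+C\,Lh^2\sqrt d\,(J+1).
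\]
Take $\eta=\nu\tp^m$ and apply (W) and \eqref{eq:Wbias}.
\end{proof}

Suppose that $L,T,M_1,c$ do not depend on $d$ or $h$, and that $\W(\nu,\mu)$ grows polynomially in $d$. For $\varepsilon\le1/2$, choose $N$ of order $(\sqrt d\,\varepsilon^{-1}\log(d/\varepsilon))^{1/2}$ and $m$ of order $\log(d/\varepsilon)$. Theorem~\ref{thm:target} then gives TV accuracy $\varepsilon$ with
\begin{equation}\label{eq:cost}
O\big(d^{1/4}\varepsilon^{-1/2}\log^{3/2}(d/\varepsilon)\big)
\end{equation}
gradient evaluations. Without $\hat\pi$, Theorems~\ref{thm:main} and~\ref{thm:bias} give, up to logarithms, the cost $d^{1/2}\varepsilon^{-1}$ in general, $d^{1/2}\varepsilon^{-1/2}$ for bounded $L_H$, and $d^{1/4}\varepsilon^{-1/2}$ for bounded $L_F$.

\subsection{Examples}

\subsubsection{Strong Convexity at Large Distances}
Suppose that $U$ is minimal at $0$ and that $(x-y)\cdot(\nabla U(x)-\nabla U(y))\ge K|x-y|^2$ whenever $|x-y|\ge\mathcal R$. Let $T$ and $h/T$ be below thresholds that depend only on $K,L,\mathcal R$. By \cite{BEZ}, in the form stated in \cite[Section 2.5.1]{BE}, (W) holds with
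\[
M_1=e^{5/2+10\gamma},\qquad c=\frac{KT^2}{156}e^{-10\gamma},\qquad\gamma=\frac{\mathcal R}T\sqrt{\frac{L+K}K}.
\]
The identity $\int x\cdot\nabla U\,d\mu=d$ gives $\W(\delta_0,\mu)=O(\sqrt d)$. So for fixed $K,L,\mathcal R,T$, the mixing time from $\delta_0$ is $O(\log(d/\varepsilon))$, and \eqref{eq:cost} holds.

\subsubsection{Mean-Field Models}
For the weakly interacting particle systems of \cite{BS}, geometric convergence holds in a Wasserstein distance that dominates $\W$, with constants independent of the number of particles. Combining this with \eqref{eq:reg} gives the logarithmic mixing time of \cite[Corollary 10]{BE} without third derivatives of the confinement or interaction potentials.

\subsubsection{Gaussian Target}
For $U(x)=L|x|^2/2$, the map $\Psi_h$ preserves $|v|^2+L(1-Lh^2/4)|x|^2$. Hence $\tm=\mathcal N(0,L^{-1}(1-Lh^2/4)^{-1}I_d)$ for every duration, and $\tm\hat\pi=\tm$. The TV distance between centered Gaussians with commuting covariances $\Sigma_1,\Sigma_2$ is at least $\frac1{100}\min\{1,\|\Sigma_1^{-1}\Sigma_2-I_d\|_F\}$ \cite{DMR}. Therefore $\TV(\tm\hat\pi,\mu)\ge\frac1{400}\min\{1,Lh^2\sqrt d\}$, and the powers of $h$ and $d$ in Theorem~\ref{thm:target} are optimal.

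\section{Main ingredients of the proofs}

For a map $F(x,v)$ with values in $\R^d$, define the mixed Jacobian $\D F=D_xF-T^{-1}D_vF$. It differentiates in the directions along which the endpoint $x+Tv$ of a free flight stays fixed. In this section, the size of the Hessian enters only through the following bounds, proved in Lemma~\ref{lem:apriori}:
\begin{align}
\|\D\tq_T\|&\le\theta,&\|\D\tv_T\|&\le(1+2\theta)/T,\label{eq:ap1}\\
\|D_v\tq_T-TI_d\|&\le\theta T,&\|D_v\tv_T-I_d\|&\le2\theta.\label{eq:ap2}
\end{align}

\subsection{Gradient Bounds for Observables}

\begin{lem}\label{lem:grad}
If $f\in C_b^1$, then $\tp f\in C_b^1$, and for all $k\ge0$,
\begin{equation}\label{eq:grad}
|\nabla\tp^kf|\le\theta^k\,\tp^k|\nabla f|+\frac3{2T}\big(\tp^kf^2\big)^{1/2}.
\end{equation}
If moreover $0\le f\le1$, then
\begin{equation}\label{eq:gradsup}
\|\nabla\tp f\|_\infty\le\theta\|\nabla f\|_\infty+\frac1{\sqrt{2\pi}\,T}.
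\end{equation}
\end{lem}

\begin{proof}
We have $\nabla_x[f(\tq_T)]=(\D\tq_T)^\top\nabla f(\tq_T)+T^{-1}\nabla_v[f(\tq_T)]$. Gaussian integration by parts gives
\[
\nabla\tp f(x)=E\big[(\D\tq_T)^\top\nabla f(\tq_T)\big]+T^{-1}E\big[\xi f(\tq_T)\big],\qquad\tq_T=\tq_T(x,\xi).
\]
Now \eqref{eq:gradsup} follows from \eqref{eq:ap1} and \eqref{eq:gauss}. Since $|E[\xi F]|\le(EF^2)^{1/2}$, we also get $|\nabla\tp f|\le\theta\,\tp|\nabla f|+T^{-1}(\tp f^2)^{1/2}$. Apply this to $\tp^kf$. Then \eqref{eq:grad} follows by induction, using Jensen's inequality and $\frac32\theta+1\le\frac32$.
\end{proof}

\subsection{Fisher Information Bounds for Densities}

Let $\mathcal D$ be the set of strictly positive probability densities $\rho\in C_b^1$ with finite Fisher information $\I(\rho)=\int|\nabla\rho|^2/\rho$.

\begin{lem}\label{lem:fisher}
If $\rho\in\mathcal D$, then for all $k\ge0$ we have $\rho\tp^k\in\mathcal D$ and
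\[
\I(\rho\tp^k)^{1/2}\le\theta^k\,\I(\rho)^{1/2}+\frac{5\sqrt d}{2T}.
\]
\end{lem}

\begin{proof}
By volume preservation, reversibility and the symmetry of $\varphi$, the measure $\rho\tp$ has density
\[
\sigma(x)=\int F(x,v)\,dv,\qquad F(x,v)=\rho(\tq_T(x,v))\,\varphi(\tv_T(x,v)).
\]
By \eqref{eq:ap2}, $v\mapsto\tv_T(x,v)$ is a diffeomorphism with $3$-Lipschitz inverse. Both $F$ and $|\nabla F|$ are bounded by a constant times $(1+|\tv_T|)\varphi(\tv_T)$. This function has Gaussian decay in $v$, locally uniformly in $x$, and its integral in $v$ is bounded uniformly in $x$. Hence $\sigma$ is positive, $\sigma\in C_b^1$, and $\int\nabla_vF\,dv=0$. It follows that
\[
\nabla\sigma=\int(\nabla_x-T^{-1}\nabla_v)F\,dv=\int G\,F\,dv,\qquad G=(\D\tq_T)^\top\nabla\log\rho(\tq_T)-(\D\tv_T)^\top\tv_T .
\]
By the Cauchy--Schwarz inequality, $\I(\sigma)\le\iint|G|^2F\,dv\,dx$. Under $F\,dv\,dx$, the pair $(\tq_T,\tv_T)$ has law $\rho\otimes\varphi$. So \eqref{eq:ap1} yields
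\[
\I(\sigma)^{1/2}\le\theta\,\I(\rho)^{1/2}+(1+2\theta)\sqrt d/T.
\]
Iterate this and use $(1+2\theta)/(1-\theta)\le5/2$.
\end{proof}

The Fisher information of $\delta_x\tp$ may be infinite. However, it is integrable along the heat flow.

\begin{lem}\label{lem:entropy}
Let $\rho_0=\delta_x\tp$ and $\rho_t=\rho_0*\mathcal N(0,tI_d)$. Then $\rho_0$ has a density, and for all $s>0$,
\[
\int_0^s\I(\rho_t)\,dt\le d\,(3\theta^2+s/T^2).
\]
\end{lem}

\begin{proof}
Write $\tq_T(x,v)=T(v+G(v))$. By \eqref{eq:ap2}, $\|DG\|\le\theta$, so this map is a diffeomorphism and $\rho_0$ has a density. Let $\mathcal S(\rho)=-\int\rho\log\rho$, let $\mathcal S_0=\frac d2\log(2\pi eT^2)$, and let $a=E\tr DG(\xi)$. We apply $|\log(1+z)-z|\le|z|^2$, valid for complex $|z|\le1/2$, to the eigenvalues of $DG$. This gives
\[
\mathcal S(\rho_0)=\mathcal S_0+E\log\det(I_d+DG(\xi))\ge\mathcal S_0+a-d\theta^2 .
\]
Gaussian integration by parts gives $E[\xi\cdot G(\xi)]=a$, and the Gaussian Poincar\'e inequality gives $E|G(\xi)-EG(\xi)|^2\le d\theta^2$. So the covariance of $\rho_s$ has trace at most $T^2(d+2a+d\theta^2)+ds$. Isotropic Gaussians maximize entropy for a given trace, and $\log(1+z)\le z$. Hence
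\[
\mathcal S(\rho_s)\le\mathcal S_0+a+\tfrac d2(\theta^2+s/T^2).
\]
The claim follows from these two bounds, de Bruijn's identity $\frac{d}{dt}\mathcal S(\rho_t)=\frac12\I(\rho_t)$, and the inequality $\mathcal S(\rho_t)\ge\mathcal S(\rho_0)$; see \cite{DCT} for these standard facts.
\end{proof}

\subsection{Regularization by Interpolation along the Heat Flow}

\begin{lem}\label{lem:smooth}
Let $k\ge1$ and $s=\theta^{2k}T^2$. For every measurable $f$ with $0\le f\le1$,
\[
\|\tp^kf-\tp^kP_sf\|_\infty\le12\sqrt d\,\theta^k .
\]
\end{lem}

\begin{proof}
Fix $x$, and put $r=\sqrt d\,\theta^k$ and $\ell=k-1$. With $\rho_t$ as in Lemma~\ref{lem:entropy}, let $\sigma_t=\rho_t\tp^\ell$ and $\tau=\sigma_s$. We show that $\sigma_0=\delta_x\tp^k$ is close to $\tau$, and that $\tau$ has small Fisher information.

\emph{Step 1: Fisher information.} For $t>0$ we have $\rho_t\in\mathcal D$. The function $\I_t=\I(\rho_t)$ is nonincreasing, because $\I$ is convex and translation invariant. Lemma~\ref{lem:entropy} and the Cauchy--Schwarz inequality give
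\begin{equation}\label{eq:int}
\int_0^s\I_t\,dt\le4d\theta^2,\qquad\int_0^s\I_t^{1/2}\,dt\le2\theta rT,\qquad\I_s\le\frac{4d\theta^2}s .
\end{equation}
By Lemma~\ref{lem:fisher}, for $0<t\le s$,
\begin{equation}\label{eq:fish}
\max\{\I(\sigma_t),\I(\tau)\}^{1/2}\le\theta^\ell\I_t^{1/2}+\frac{5\sqrt d}{2T},\qquad\text{and so}\qquad\I(\tau)^{1/2}\le\frac{9\sqrt d}{2T}.
\end{equation}

\emph{Step 2: Distance from $\sigma_0$ to $\tau$.} For $\kappa>0$, define
\[
u_t=\frac{\sigma_t-\tau}{\sigma_t+\tau+\kappa}\in(-1,1),\qquad g_t=2u_t-u_t^2,\qquad\mathcal E(t)=\int\frac{(\sigma_t-\tau)^2}{\sigma_t+\tau+\kappa}\le2 .
\]
The function $g_t$ is the derivative of the last integrand with respect to $\sigma_t$. It satisfies $|g_t|\le3|u_t|$, and $g_t\in C_b^1$ for $t>0$.

As a curve in $L^1$, $t\mapsto\rho_t$ is continuous on $[0,s]$ and continuously differentiable on $(0,s]$, with derivative $\frac12\Delta\rho_t$. The kernel $\tp^\ell$ acts on $L^1$ as a linear contraction. Therefore $\mathcal E$ is continuous on $[0,s]$ and locally Lipschitz on $(0,s]$, and
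\[
\mathcal E'(t)=\frac12\int(\tp^\ell g_t)\,\Delta\rho_t=-\frac12\int\nabla\tp^\ell g_t\cdot\nabla\rho_t .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:grad} and Jensen's inequality,
\begin{equation}\label{eq:Eprime}
|\mathcal E'(t)|\le\tfrac12\I_t^{1/2}\Big(\theta^\ell\|\nabla g_t\|_{L^2(\sigma_t)}+\frac3{2T}\|g_t\|_{L^2(\sigma_t)}\Big).
\end{equation}
From $|g_t|\le3|u_t|$ we get $\|g_t\|_{L^2(\sigma_t)}\le3\,\mathcal E(t)^{1/2}$. Moreover,
\[
|\nabla g_t|=\frac{|2(1-u_t)^2\nabla\sigma_t-2(1-u_t^2)\nabla\tau|}{\sigma_t+\tau+\kappa}\le\frac{8|\nabla\sigma_t|+2|\nabla\tau|}{\sigma_t+\tau}.
\]
Since $4\sigma_t\tau\le(\sigma_t+\tau)^2$, this gives $\|\nabla g_t\|_{L^2(\sigma_t)}\le8\,\I(\sigma_t)^{1/2}+\I(\tau)^{1/2}$. Let $z=\sup_{t\le s}\mathcal E(t)^{1/2}$. Inserting these bounds and \eqref{eq:fish} into \eqref{eq:Eprime} yields
\[
|\mathcal E'(t)|\le\frac92\theta^{2\ell}\I_t+\Big(\frac{45}4\theta^\ell\sqrt d+\frac94z\Big)\frac{\I_t^{1/2}}T .
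\]
We integrate, using $\mathcal E(s)=0$, \eqref{eq:int} and $\theta\le1/3$, and obtain
\[
z^2\le18r^2+\tfrac{45}2r^2+\tfrac32rz .
\]
Hence $z\le7.2\,r$. Letting $\kappa\downarrow0$, we conclude that
\begin{equation}\label{eq:close}
\TV(\sigma_0,\tau)\le\Big(\frac12\int\frac{(\sigma_0-\tau)^2}{\sigma_0+\tau}\Big)^{1/2}\le5.1\,r .
\end{equation}

\emph{Step 3: Smoothing $\tau$.} The TV distance between $\tau$ and its translate by $y$ is at most $\frac12\int|y\cdot\nabla\tau|$. Averaging over $y=\sqrt s\,\xi$ and using \eqref{eq:fish} gives
\[
|\tau f-\tau P_sf|\le\Big(\frac s{2\pi}\Big)^{1/2}\int|\nabla\tau|\le\Big(\frac{s\,\I(\tau)}{2\pi}\Big)^{1/2}\le1.8\,r .
\]
Applying \eqref{eq:close} to both $f$ and $P_sf$, we get $|\sigma_0f-\sigma_0P_sf|\le(2\cdot5.1+1.8)\,r=12r$.
\end{proof}

\section{A priori estimates}

\subsection{Estimates for the derivative flow}

\begin{lem}\label{lem:apriori}
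The bounds \eqref{eq:ap1} and \eqref{eq:ap2} hold. Moreover, $\|D_x\tq_{nh}\|\le1+\theta$ and $\|D_v\tq_{nh}\|\le(1+\theta)T$ for $0\le n\le N$.
\end{lem}

\begin{proof}
Let $\omega_0=1/2$ and $\omega_j=1$ for $j\ge1$. Summing the Verlet steps gives
\[
\tq_{nh}=x+nhv-h^2\sum_{j<n}\omega_j(n-j)\nabla U(\tq_{jh}),\qquad
\tv_T=v-\frac h2\sum_{j<N}\big(\nabla U(\tq_{jh})+\nabla U(\tq_{(j+1)h})\big),
\]
and $\sum_{j<n}\omega_j(n-j)=n^2/2$. For $a,b\in\R$, put $A_n=(aD_x+bD_v)\tq_{nh}$ and $\kappa=\max\{|a|,|a+Tb|\}$. Let $A^*=\max_{n\le N}\|A_n\|$. Differentiating the first identity gives
\[
\|A_n-(a+nhb)I_d\|\le\tfrac12LT^2A^* .
\]
Hence $A^*\le\kappa/(1-LT^2/2)=(1+\theta)\kappa$. Since $\frac12LT^2(1+\theta)=\theta$, we obtain
\[
\|A_N-(a+Tb)I_d\|\le\theta\kappa,\qquad\|(aD_x+bD_v)\tv_T-bI_d\|\le LTA^*\le2\theta\kappa/T .
\]
The choices $(a,b)=(1,-1/T)$, $(0,1)$ and $(1,0)$ give all the claims.
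\end{proof}

\subsection{Discretization error of Verlet at stationarity}

\begin{lem}\label{lem:defect}
We have $\W(\mu\tp,\mu)\le C\,Lh^2\sqrt d\;T$ and $\TV(\mu\tp,\mu)\le C\,Lh^2\sqrt d\,\Lambda$.
\end{lem}

\begin{proof}
Both claims are unchanged when positions and times are multiplied by $\sqrt L$. So we may assume $L=1$, and then $h\le T\le1$. Let $\bar\mu=\mu\otimes\mathcal N(0,I_d)$. We write $\|\cdot\|_2$ for the norm of $L^2(\bar\mu)$, using the Frobenius norm for matrices. It suffices to show that for $g\in C_b^1(\R^{2d})$,
\begin{equation}\label{eq:onestep}
|\bar\mu(g\circ\Psi_h)-\bar\mu g|\le Ch^2\sqrt d\,\min\big\{h\|\nabla g\|_\infty,\ \alpha\|g\|_\infty\big\},\qquad\alpha=\min\{1,h(1+L_F)\}.
\end{equation}
Indeed, for $g=f(\tq_{jh})$ with $0\le j<N$, the differences on the left add up to $\mu\tp f-\mu f$. Lemma~\ref{lem:apriori} gives $\|\nabla g\|_\infty\le C\|\nabla f\|_\infty$, and $N\alpha\le\Lambda$.

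\emph{Step 1: Bochner's inequality.} For a vector field $b$ on $\R^d$, let $\nabla_x^*b=\nabla U\cdot b-\dv b$. If $b$ is smooth with compact support, two integrations by parts give $\mu[(\nabla_x^*b)^2]=\mu[\tr((Db)^2)+b\cdot\Hs b]$. By truncation and mollification,
\begin{equation}\label{eq:bochner}
\|\nabla_x^*b\|_2^2\le\|D_xb\|_2^2+\|b\|_2^2\qquad\text{and}\qquad\mu[b\cdot\nabla f]=\mu[f\,\nabla_x^*b]
\end{equation}
for all $b,f\in C^1$ that lie in $L^2(\mu)$ together with their derivatives. The same holds in the velocity variable, with $\nabla_v^*b=v\cdot b-\dv_vb$. Taking constant fields in \eqref{eq:bochner} gives $\|\nabla U\|_2^2\le d$.

\emph{Step 2: The error Hamiltonian.} Let $\{g,K\}=\nabla_xg\cdot\nabla_vK-\nabla_vg\cdot\nabla_xK$. For $0<t\le h$, put $g_t=g\circ\Psi_t$, $p=v-\frac t2\nabla U(x)$ and $y=x+tp$. The map $\Psi_t$ is the composition of the time-$t$ Hamiltonian flows of $U/2$, $|v|^2/2$ and $U/2$. Symplectic maps preserve the bracket, so the chain rule gives
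\[
\partial_tg_t=\big\{g_t,\ \tfrac12U(x)+\tfrac12|p|^2+\tfrac12U(y)\big\}=\{g_t,H+R_t\},
\]
where $H=U(x)+|v|^2/2$ and
\[
R_t=\tfrac12\big[U(y)-U(x)-tp\cdot\nabla U(x)\big]-\tfrac{t^2}8|\nabla U(x)|^2 .
\]
Integration by parts gives $\bar\mu\{g_t,H\}=0$. Hence $\bar\mu(g\circ\Psi_h)-\bar\mu g=\int_0^h\bar\mu\{g_t,R_t\}\,dt$. Since $\|D\Psi_t\|\le C$, the bound \eqref{eq:onestep} follows if we prove, for $R=R_t$ and every $g\in C_b^1$,
\begin{equation}\label{eq:bracket}
|\bar\mu\{g,R\}|\le C\alpha t\sqrt d\,\|g\|_\infty\qquad\text{and}\qquad|\bar\mu\{g,R\}|\le Ct^2\sqrt d\,\|\nabla g\|_2 .
\end{equation}

\emph{Step 3: Derivatives of $R$.} Direct computation gives
\begin{align*}
\nabla_vR&=\tfrac t2\big[\nabla U(y)-\nabla U(x)\big],\\
\nabla_xR&=\tfrac12\big[\nabla U(y)-\nabla U(x)-t\Hs(x)p\big]-\tfrac{t^2}4\Hs(x)\nabla U(y),\\
D_v\nabla_xR&=(D_x\nabla_vR)^\top=\tfrac t2\big[\Hs(y)-\Hs(x)\big]-\tfrac{t^3}4\Hs(x)\Hs(y).
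\end{align*}
Since $\|p\|_2+\|\nabla U(y)\|_2\le C\sqrt d$, we get
\begin{equation}\label{eq:Rbounds}
\|\nabla_vR\|_2\le Ct^2\sqrt d,\qquad\|\nabla_xR\|_2\le Ct\sqrt d,\qquad\|D_v\nabla_xR\|_2\le C\alpha t\sqrt d .
\end{equation}
Let $Z(x)=E\,\nabla_xR(x,\xi)$. Given $x$, the mean of $p$ is $-\frac t2\nabla U(x)$, and $y$ differs from $x+t\xi$ by $\frac{t^2}2\nabla U(x)$. Therefore
\begin{equation}\label{eq:Z}
Z=\tfrac12\big(P_{t^2}\nabla U-\nabla U\big)+Z'=\frac14\int_0^{t^2}\dv(P_s\Hs)\,ds+Z',\qquad\|Z'\|_2\le Ct^2\sqrt d .
\end{equation}
The second equality is the heat equation, and the integrand is bounded by $\sqrt{d/s}$.

\emph{Step 4: Bounded observables.} The function $\Delta U$ is $\sqrt d\,L_F$-Lipschitz, and $\dv(P_s\Hs)=\nabla P_s\Delta U$. So \eqref{eq:Z} gives $\|Z\|_2\le Ct^2\sqrt d\,(1+L_F)$. The Gaussian Poincar\'e inequality gives $\|\nabla_xR-Z\|_2\le\|D_v\nabla_xR\|_2$. Together with \eqref{eq:Rbounds}, this shows $\|\nabla_xR\|_2\le C\alpha t\sqrt d$. Now
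\[
\bar\mu\{g,R\}=\bar\mu\big[g\,(\nabla_x^*\nabla_vR-\nabla_v^*\nabla_xR)\big],
\]
and \eqref{eq:bochner}, applied in each variable, yields the first bound in \eqref{eq:bracket}.

\emph{Step 5: Lipschitz observables.} By \eqref{eq:Rbounds}, the term $\bar\mu[\nabla_xg\cdot\nabla_vR]$ satisfies the second bound in \eqref{eq:bracket}. For the other term, let $F^{(n)}$ denote the projection of $F(x,\cdot)$ onto the Hermite polynomials of total degree $n$ in $v$. These projections commute with $\nabla_x$, and
\[
(\nabla_vF)^{(n)}=\nabla_vF^{(n+1)},\qquad\|\nabla_vF^{(n)}\|_2^2=n\|F^{(n)}\|_2^2 .
\]
With $b_n=\nabla_vg^{(n+1)}$, it follows that
\[
\bar\mu[\nabla_vg\cdot\nabla_xR]=\sum_{n\ge0}\bar\mu\big[b_n\cdot\nabla_xR^{(n)}\big],\qquad\|D_xb_n\|_2^2+\|b_n\|_2^2\le(n+1)\|\nabla g^{(n+1)}\|_2^2 .
\]
Here $b_n$ is a polynomial in $v$ with coefficients in $C_b^1$. For $n\ge1$, both $R^{(n)}$ and $\nabla_xR^{(n)}$ are in $L^2(\bar\mu)$ by \eqref{eq:Rbounds}. So \eqref{eq:bochner} applies and gives
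\[
\sum_{n\ge1}\big|\bar\mu[b_n\cdot\nabla_xR^{(n)}]\big|\le\sum_{n\ge1}\sqrt{2n}\,\|R^{(n)}\|_2\|\nabla g^{(n+1)}\|_2\le\sqrt2\,\|\nabla_vR\|_2\|\nabla g\|_2\le Ct^2\sqrt d\,\|\nabla g\|_2 .
\]
For $n=0$, the field $b_0$ depends only on $x$, and $\nabla_xR^{(0)}=Z$. Since $\|P_s\Hs\|\le1$,
\[
\big|\mu[b_0\cdot\dv(P_s\Hs)]\big|=\big|\mu\big[b_0\cdot(P_s\Hs)\nabla U-\tr((P_s\Hs)Db_0)\big]\big|\le\sqrt d\,\big(\|b_0\|_2+\|Db_0\|_2\big).
\]
By \eqref{eq:Z}, $|\mu[b_0\cdot Z]|\le Ct^2\sqrt d\,\|\nabla g\|_2$. This completes the proof of \eqref{eq:bracket}.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

We perturb a quadratic potential by a rapid oscillation, as was done for the Metropolis-adjusted Langevin algorithm in \cite{CLACLR}. Here the frequency is tuned so that each transition retains a fixed fraction of the signal about the phase of the starting point.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
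Note that $Lh^2\le1/8$. Let $\beta=2-Lh^2/2$. For $\lambda>0$, put
\[
U(x)=\sum_{j=1}^du(x_j),\qquad u(z)=\frac L4z^2+\frac{L\lambda^2}{4\beta^2}\big(1-\cos(\beta z/\lambda)\big).
\]
Then $L/4\le u''\le3L/4$. The coordinates evolve independently, and a single coordinate moves from $z$ to $q_2$, where
\[
q_1=z-\tfrac{h^2}2u'(z)+h\xi_1,\qquad q_2=2q_1-z-h^2u'(q_1).
\]
We have $\partial_zq_2=(2-h^2u''(q_1))(1-h^2u''(z)/2)-1\in[0,1-Lh^2/4]$. So the synchronous coupling contracts Euclidean distances by the factor $e^{-LT^2/16}$. By Banach's fixed point theorem, $\tm$ exists, and (W) holds with the stated constants.

\emph{One coordinate.} Let $\psi=\beta q_1/\lambda$ and $a=Lh^2/(4\beta)\in[LT^2/32,\,1/60]$. Then
\[
q_2/\lambda=\psi-a\sin\psi-z/\lambda .
\]
The variable $\psi$ is Gaussian with variance $(\beta h/\lambda)^2$. As $\lambda\to0$, its law modulo $2\pi$ converges in TV to the uniform law, uniformly in $z$. Let $\chi(z)=\cos(z/\lambda)$. It follows that $E\chi(q_2)-J_1(a)\chi(z)\to0$ uniformly in $z$, where
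\[
J_1(a)=\frac1{2\pi}\int_0^{2\pi}\cos(\psi-a\sin\psi)\,d\psi\ge\frac a2-\frac{a^3}{16}\ge\frac{LT^2}{70}
\]
is the Bessel function of order one. By iteration, the mean of $\chi$ after $k$ transitions from $z$ equals $J_1(a)^k\chi(z)+o(1)$, uniformly in $z$.

\emph{All coordinates.} Let $\alpha=d^{-1/2}$, $p=\min\{\alpha,J_1(a)^k\}$ and $b=p/J_1(a)^k\le1$. Define
\[
F(x)=\operatorname{Im}\prod_{j=1}^d\big(\cos\alpha+ib\,\chi(x_j)\sin\alpha\big),\qquad\zeta=\cos\alpha+ip\sin\alpha .
\]
Then $|F|\le1$. Consider the lattices $\Gamma_+=2\pi\lambda\mathbb Z^d$ and $\Gamma_-=\Gamma_++\pi\lambda(1,\dots,1)$. By independence, $\tp^kF=\pm\operatorname{Im}\zeta^d+o(1)$ uniformly on $\Gamma_\pm$.

The argument $\phi$ of $\zeta$ satisfies $0<d\phi\le d\alpha\tan\alpha\le\tan1<\pi/2$. Also $|\zeta|^{d-1}\ge(1-\frac1{2d})^d\ge\frac12$. Therefore
\[
\operatorname{Im}\zeta^d=|\zeta|^d\sin(d\phi)\ge\frac2\pi\,d\,|\zeta|^d\sin\phi=\frac2\pi\,d\,|\zeta|^{d-1}p\sin\alpha\ge\frac{\sin1}\pi\sqrt d\,p>\frac14\sqrt d\,p .
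\]
Let $\nu_\pm$ be the image of $\tm$ under rounding to a nearest point of $\Gamma_\pm$. For small $\lambda$ we have $\W(\nu_\pm,\tm)\le\pi\lambda\sqrt d\le w$ and
\[
\TV(\nu_+\tp^k,\nu_-\tp^k)\ge\tfrac12\big|\nu_+\tp^kF-\nu_-\tp^kF\big|\ge\tfrac14\sqrt d\,p\ge\tfrac14\min\big\{1,\sqrt d\,(LT^2/70)^k\big\}.
\]
By the triangle inequality, one of $\nu_+$ and $\nu_-$ has the required property.
\end{proof}

\end{document}
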